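\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{nota}[prop]{Notation}
\def\bC{{\mathbb C}}\def\bP{{\mathbb P}}\def\bQ{{\mathbb Q}}
\def\bR{{\mathbb R}}\def\bZ{{\mathbb Z}}
\def\cB{{\mathcal B}}\def\cS{{\mathcal S}}\def\cT{{\mathcal T}}
\def\tS{{\widetilde S}}\def\tT{{\widetilde T}}\def\oF{{\overline F}}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}

\title[Accumulating covers of surfaces]{A sharp bound for accumulating covers of surfaces in Manin's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
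We determine how much a cover of a surface can raise the logarithmic exponent in Manin's conjecture. For any uniruled surface and any big and nef divisor, the increase is at most $3$, and at most $2$ if the ground field contains $\sqrt{-3}$. Over every number field the bound is attained by a Du Val del Pezzo surface of degree $1$, and we prove the corresponding lower bound for rational points on each of its dense open subsets. The proof gives a formula for the increase along any quasi-\'etale cover. It applies in all degrees and needs no computer.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth projective rationally connected variety over a number field $F$, and let $H$ be a height attached to a big and nef divisor $L$. For an open subset $U$ of $X$, put
$$N(U,H,B)=\#\{x\in U(F)\mid H(x)\leq B\}.$$
Suppose that $X(F)$ is Zariski dense. In its original form \cite{FMT89,BM90}, Manin's conjecture asserts that
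\begin{equation}\label{eq-manin}
N(U,H,B)\sim cB^{a(X,L)}(\log B)^{b(X,L)-1}
\end{equation}
when $U$ is small enough. The invariants $a$ and $b$ are recalled in Section \ref{sec-ab}. When $L=-K_X$, they equal $1$ and the Picard rank $\rho(X)$.

Batyrev and Tschinkel \cite{BT96} disproved this form of the conjecture. One now expects \eqref{eq-manin} after the removal of a thin set \cite{Pey03}, for which Lehmann, Sengupta and Tanimoto \cite{LST22} gave a geometric candidate. Part of it comes from \emph{$a$-covers}. These are generically finite surjective morphisms $f:Y\to X$ of degree at least $2$, with $Y$ smooth and projective, such that $a(Y,f^*L)=a(X,L)$. We define the \emph{excess} of an $a$-cover as
$$e(f)=b(Y,f^*L)-b(X,L).$$
If $Y$ has its predicted number of points, then $f(Y(F))$ alone exceeds \eqref{eq-manin} by a factor of order $(\log B)^{e(f)}$. Le Rudulier \cite{LR19} found such a cover in dimension $4$.

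For surfaces, Lehmann and Tanimoto \cite{LT17} reduced the study of adjoint rigid $a$-covers to that of quasi-\'etale covers of Du Val del Pezzo surfaces. Gao showed that exceptional sets of surfaces can be Zariski dense \cite{Gao23}, and that quasi-\'etale covers can have excess zero or positive excess \cite{Gao24}. He classified these covers by a computer enumeration of singularity types and Galois actions, for surfaces of degree at least $2$ and for two types of degree $1$. The rest of degree $1$ was left open because of the number of cases. See \cite[Section 2]{Gao26} for a recent summary.

We treat all degrees at once. The largest excesses turn out to occur only in degree $1$. For a field $F$ of characteristic $0$, put
$$e_F=\begin{cases}3&\text{if }\sqrt{-3}\notin F,\\ 2&\text{if }\sqrt{-3}\in F.\end{cases}$$

\begin{theo}\label{theo-bound}
Let $X$ be a smooth projective surface over a field $F$ of characteristic $0$, and let $L$ be a big and nef $\bQ$-divisor with $a(X,L)>0$. Then every $a$-cover $f:Y\to X$ satisfies $e(f)\leq e_F$.
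\end{theo}

The bound is attained over every number field, and the resulting failure of \eqref{eq-manin} is unconditional.

\begin{theo}\label{theo-examples}
Let $F$ be a number field. There is a weak del Pezzo surface $X$ of degree $1$ over $F$ such that $(X,-K_X)$ has an $a$-cover of excess $e_F$, and
$$N(U,H,B)\gg B(\log B)^{\rho(X)-1+e_F}$$
for every dense open subset $U$ and every anticanonical height $H$.

Over $\bQ$ one can take the minimal resolution of the surface in $\bP(1,1,2,3)$ given by
\begin{equation}\label{eq-extremal}
w^2=x^2z^2-4z^3-8x^3y^3+36xy^3z-108y^6.
\end{equation}
Here \eqref{eq-manin} predicts the order $B(\log B)^3$, while $N(U,H,B)\gg B(\log B)^6$.
\end{theo}

The right side of \eqref{eq-extremal} is the discriminant of $t^3-xt^2+zt-2y^3$. The extra points come from the cubics of this shape that have three rational roots.

Both theorems rest on a formula for the excess. Let $\pi:T\to S$ be a quasi-\'etale cover of degree at least $2$ between Du Val del Pezzo surfaces, with minimal resolutions $\tT$ and $\tS$. Its excess is $e(\pi)=\rho(\tT)-\rho(\tS)$. The group $\Gamma=\Gal(\oF/F)$ acts on the following three objects:
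\begin{itemize}
\item the group $G=\Aut(T_\oF/S_\oF)$;
\item the sum $V$ of the nontrivial isotypic components of $G$ in $N^1(\tT_\oF)$;
\item the set $\cB$ of curves on $\tS_\oF$ whose valuations ramify in $\oF(T)$.
\end{itemize}

\begin{theo}\label{theo-classification}
In this setting, over any field of characteristic $0$, we have
\begin{equation}\label{eq-excess}
e(\pi)=\dim V^\Gamma-\#(\cB/\Gamma).
\end{equation}
Let $d=K_S^2$. If $e(\pi)\geq0$, then $(G,d)$ is one of the following eight pairs, and $e(\pi)$ obeys the indicated bound.
$$\begin{array}{c|cccccccc}
G&C_2&C_2&C_2&C_3&C_3&C_4&C_2^2&C_5\\
d&1&2&3&1&2&1&1&1\\ \hline
e(\pi)\leq&2&1&0&3&1&1&0&2
\end{array}$$
Each of the six positive bounds is attained by a cover over $\bQ$ such that
\begin{equation}\label{eq-lower}
N(U,H,B)\gg B(\log B)^{\rho(\tS)-1+e(\pi)}
\end{equation}
for every dense open subset $U$ of $\tS$ and every anticanonical height $H$.
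\end{theo}

Thus an adjoint rigid $a$-cover of a surface with $e(f)\geq 0$ has degree at most $5$, and each of the degrees $2,3,4,5$ occurs with positive excess. We also recover Gao's restrictions $d\leq3$ for $e(\pi)\geq0$ and $d\leq2$ for $e(\pi)>0$ \cite[Theorem 1.4]{Gao24}. Formula \eqref{eq-excess} shows that the two explicit examples of positive excess in the arXiv version of \cite{Gao24} need to be modified; see Section \ref{sec-earlier}.

In degree $1$, the excess can be read from the reducible members of the anticanonical pencil.

\begin{prop}\label{prop-pencil}
Suppose that $d=1$, and let $O$ be the base point of $|-K_S|$. Let $\cS\to\bP^1$ and $\cT\to\bP^1$ be the genus one fibrations obtained by blowing up $O$ on $\tS$ and $\pi^{-1}(O)$ on $\tT$. Then
$$e(\pi)=1-r+\sum_v\bigl(m_v(\cT)-m_v(\cS)\bigr).$$
Here $r$ is the number of closed points of $\pi^{-1}(O)$, the sum is over the closed points $v$ of $\bP^1$, and $m_v$ is the number of $F$-irreducible components of the fibre over $v$.
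\end{prop}

A similar comparison of fibres controls Tamagawa ratios in families of isogenous elliptic curves \cite{KLO14,CV25}.

We prove no upper bound for rational points. Theorem \ref{theo-bound} concerns the invariants $a$ and $b$, and the thin set version of Manin's conjecture for our examples is not settled here.

\medskip\noindent{\bf Notations.}
Fields have characteristic $0$ and varieties are geometrically integral. We write $C_n$ for the cyclic group of order $n$, and $N^1$ for real divisor classes modulo numerical equivalence. Thus $N^1(X)=N^1(X_\oF)^\Gamma$, and $\rho(X)$ is its dimension. Implied constants may depend on $F$, $U$ and $H$.

\section{Preliminary}

\subsection{$a$- and $b$-invariants}\label{sec-ab}
Let $X$ be a smooth projective surface with a big and nef divisor $L$. The number $a(X,L)$ is the least $t\in\bR$ for which $K_X+tL$ is pseudo-effective. Put $D_X=K_X+a(X,L)L$. Then $b(X,L)$ is the dimension of the span of the nef classes in $N^1(X)$ that are orthogonal to $D_X$. It is positive because $D_X$ is not big. Both invariants are unchanged by pullback along a birational morphism \cite{HTT15,LST22}.

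We call $(X,L)$ \emph{adjoint rigid} if $D_X$ is orthogonal to a big and nef class. For surfaces with $a(X,L)>0$ this agrees with the usual notion. By the Hodge index theorem, the sum of two non-proportional nef classes is big. Hence
\begin{equation}\label{eq-nonrigid}
b(X,L)=1\quad\text{whenever $(X,L)$ is not adjoint rigid.}
\end{equation}

\subsection{Quasi-\'etale covers of Du Val del Pezzo surfaces}
A \emph{Du Val del Pezzo surface} is a normal projective surface $S$ with canonical singularities and with $-K_S$ ample. Its minimal resolution $\tS$ is its only crepant resolution. The surfaces $\tS$ that arise are exactly the \emph{weak del Pezzo surfaces}, that is, the smooth projective surfaces whose anticanonical class is big and nef. They are geometrically rational, the degree $d=K_S^2$ is at most $9$, and $\rho(\tS_\oF)=10-d$. A general member of $|-K_S|$ is a smooth curve of genus one in the smooth locus of $S$. For these facts see \cite[Chapter 8]{Dol12}.

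A \emph{quasi-\'etale cover} is a finite surjective morphism of normal varieties that is unramified in codimension $1$. By purity, it is \'etale over the smooth locus of the target. The next lemma goes back to Miyanishi and Zhang \cite{MZ88,MZ93}. The argument is Koll\'ar's \cite{Kol09}, and is also used in \cite{Gao24}.

\begin{lemm}\label{lemm-abelian}
Over $\oF$, a quasi-\'etale cover of a Du Val del Pezzo surface $S$ is Galois, and its group is abelian with at most two generators.
\end{lemm}
\begin{proof}
The Galois closure of the cover is again quasi-\'etale. The preimage in it of a general $C\in|-K_S|$ is ample, hence connected, and is \'etale over $C$. So the Galois group is a quotient of $\pi_1(C)\cong\widehat\bZ^2$.
\end{proof}

\subsection{Lower bounds for rational points}
We use two counting theorems. Let $Z$ be a smooth projective surface over a number field $F$, with an anticanonical height $H$. Then
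\begin{equation}\label{eq-known}
N(U_0,H,B)\gg B(\log B)^{\rho(Z)-1}
\end{equation}
in each of the following cases.
\begin{enumerate}
\item[(a)] $Z$ is a split toric surface and $U_0$ is its torus (Batyrev and Tschinkel \cite{BT98}).
\item[(b)] $Z$ is a del Pezzo surface of degree $5$ with $\rho(Z)\geq3$, or of degree $2$ with $\rho(Z)\geq5$ and $Z(F)\neq\emptyset$, and $U_0$ is the complement of the lines (Frei, Loughran and Sofos \cite[Theorem 1.1]{FLS18}).
\end{enumerate}

\begin{lemm}\label{lemm-count}
Let $\pi:T\to S$ be a quasi-\'etale cover of Du Val del Pezzo surfaces over a number field. Suppose that $\rho(\tT)\geq2$ and that $\tT$ is as in {\rm(a)} or {\rm(b)}. Then \eqref{eq-lower} holds for all $U$ and $H$.
\end{lemm}
\begin{proof}
Let $C\subset\tT_\oF$ be an integral curve meeting $U_0$. We claim that $-K_\tT\cdot C\geq2$. In case (b), the curves of degree $1$ are the lines. In case (a), some character of the torus is nonconstant on $C$, so it has a zero and a pole on the normalization of $C$. Both lie over the toric boundary, which is an anticanonical divisor. This proves the claim.

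Such a curve has $O(B)$ rational points of height at most $B$. Since $\rho(\tT)\geq2$, the bound \eqref{eq-known} holds on every dense open subset of $\tT$.

We may shrink $U$ to an open subset of the smooth locus of $S$. As $\pi^*K_S=K_T$, the function $H\circ\pi$ is an anticanonical height on $\tT$. Therefore
$$N(U,H,B)\geq\frac{1}{\deg\pi}N(\pi^{-1}(U),H\circ\pi,B)\gg B(\log B)^{\rho(\tT)-1}.\qedhere$$
\end{proof}

\section{Constructions}

\subsection{Reduction to quasi-\'etale covers}
The reduction below is due to Lehmann and Tanimoto \cite[Section 6]{LT17}; see also \cite[Theorem 1.5]{Gao24}. We give a proof because we need both $b$-invariants exactly, over a field that is not closed.

\begin{lemm}\label{lemm-mmp}
Let $Z$ be a smooth projective surface over $F$, and let $M$ be a big and nef $\bR$-divisor. Suppose that $D=K_Z+M$ is pseudo-effective and orthogonal to a big and nef class $\alpha\in N^1(Z)$. Then there is a birational $F$-morphism $\phi:Z\to Z'$ onto a weak del Pezzo surface with the following properties.
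\begin{enumerate}
\item $D$ is numerically equivalent to an effective divisor whose support is the whole exceptional locus of $\phi$.
\item The nef classes orthogonal to $D$ span a space of dimension $\rho(Z')$.
\item If $M$ has integral coefficients, then $M\equiv-\phi^*K_{Z'}$.
\end{enumerate}
\end{lemm}
\begin{proof}
If $D$ is nef, then $D\equiv0$ by the Hodge index theorem, and we take $Z'=Z$.

Otherwise, choose an integral curve $C\subset Z_\oF$ with $D\cdot C<0$. It lies in the negative part of the Zariski decomposition of $D$, so $C^2<0$ and $\alpha\cdot C=0$. Since $M$ is nef, $K_Z\cdot C<0$. Thus $C$ is a $(-1)$-curve and $0\leq M\cdot C<1$.

The Galois conjugates $C_i$ of $C$ are orthogonal to $\alpha$, so they span a negative definite space. They are therefore pairwise disjoint, and we can contract them by an $F$-morphism $\sigma$. We have
$$D\equiv\sigma^*\sigma_*D+(1-M\cdot C)\sum_i C_i .$$
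If $M$ is integral, then $M\cdot C=0$ and $M\equiv\sigma^*\sigma_*M$. The classes $\sigma_*M$ and $\sigma_*\alpha$ again satisfy the hypotheses. Induction on the Picard rank gives $\phi$, together with (1) and (3).

By (1), the nef classes orthogonal to $D$ are the pullbacks of the nef classes on $Z'$. This gives (2).
\end{proof}

\begin{prop}\label{prop-reduction}
Let $f:Y\to X$ be as in Theorem \ref{theo-bound}, and suppose that $(Y,f^*L)$ is adjoint rigid. Then $f$ is birational over $F$ to a quasi-\'etale cover $\pi:T\to S$ of Du Val del Pezzo surfaces with
$$b(X,L)=\rho(\tS),\qquad b(Y,f^*L)=\rho(\tT).$$
\end{prop}
\begin{proof}
Since the $a$-invariants agree, $D_Y=f^*D_X+R$, where $R\geq0$ is the ramification divisor. Let $\alpha$ be big and nef with $D_Y\cdot\alpha=0$. Then $f_*\alpha$ is big and nef, and $D_X\cdot f_*\alpha=0$. Lemma \ref{lemm-mmp}, with $M=a(X,L)L$, gives $\phi:X\to\tS$ such that $b(X,L)=\rho(\tS)$. It also gives $D_X\equiv E$, where $E\geq0$ has the same support as $K_{X/\tS}$.

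Put $A=-f^*\phi^*K_\tS$. Then
$$D_Y\equiv R+f^*E,\qquad K_Y+A\equiv R+f^*K_{X/\tS}.$$
The two right sides are effective with the same support, so the same nef classes are orthogonal to both. We apply Lemma \ref{lemm-mmp} to the integral divisor $A$. It gives $\psi:Y\to\tT$ with $b(Y,f^*L)=\rho(\tT)$ and $A\equiv-\psi^*K_\tT$.

Let $S$ and $T$ be the anticanonical models of $\tS$ and $\tT$. The morphisms $Y\to S$ and $Y\to T$ contract the same curves, namely those of $A$-degree zero. So $T$ is the Stein factorization of $Y\to S$, and we obtain a finite morphism $\pi:T\to S$ with $K_T\equiv\pi^*K_S$. Its ramification divisor is effective and numerically trivial, hence zero.
\end{proof}

\subsection{The quotient of the minimal resolution}\label{sec-model}
Until the end of Section \ref{sec-classification}, we fix $\pi:T\to S$ as in Theorem \ref{theo-classification}, and put $n=\deg\pi$. Lemma \ref{lemm-abelian} shows that $G$ is abelian of order $n$. Also $K_T^2=nd\leq9$.

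The group $G$ acts on $\tT_\oF$. Let $W=\tT_\oF/G$, and write $G_y$ for the stabilizer of a point $y$. The labelling of curves in the next proposition is the McKay correspondence in the form of Ito and Reid \cite{IR96}. Compare the twisted sectors used for Manin's conjecture in \cite{DY22}.

\begin{prop}\label{prop-model}
The following assertions hold.
\begin{enumerate}
\item Each $G_y$ is cyclic and acts faithfully on the tangent plane at $y$ with determinant $1$. If $\#G_y=m>1$, the image of $y$ in $W$ is an $A_{m-1}$ point.
\item The minimal resolution of $W$ is $\tS_\oF$, and its set of exceptional curves is $\cB$.
\item There is a $\Gamma$-equivariant bijection
$$\cB\ \cong\ \{(Gy,\iota)\mid Gy\in\tT(\oF)/G,\ \ 1\neq\iota\in\Hom(\mu_n,G_y)\}.$$
\item Formula \eqref{eq-excess} holds.
\end{enumerate}
\end{prop}
\begin{proof}
(1) A local generator of the canonical sheaf of $S$ pulls back to a generator of the canonical sheaf of $\tT$ at $y$, and this generator is $G_y$-invariant. Since the action of $G_y$ can be linearized formally, $G_y$ embeds in $\SL_2$. A finite abelian subgroup of $\SL_2$ is cyclic. So there are formal coordinates $u,v$ in which $G_y\cong\mu_m$ acts by $(u,v)\mapsto(\xi u,\xi^{-1}v)$.

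(2) By (1), the map $\tT_\oF\to W$ is quasi-\'etale. Thus $K_\tT$ is the pullback of both $K_W$ and $K_S$, and the birational morphism $W\to S_\oF$ is crepant. The minimal resolution of $W$ is then a crepant resolution of $S_\oF$, so it is $\tS_\oF$. A curve on $\tS_\oF$ that is not contracted to $W$ is unramified in $\oF(T)$. The computation in (3) shows that every contracted curve is ramified.

(3) Let $E$ be a curve on $\tS_\oF$, with inertia group $I\subset G$ of order $r$. The action on a uniformizer gives an isomorphism $I\cong\mu_r$. It does not depend on the chosen extension of the valuation, because $G$ is abelian. Define
$$\iota_E:\mu_n\to\mu_r\cong I\subset G,\qquad\zeta\mapsto\zeta^{n/r}.$$
This construction commutes with $\Gamma$.

In the coordinates of (1), the exceptional curves $E_1,\dots,E_{m-1}$ over the image of $y$ are the monomial valuations that give $u$ and $v$ the weights $k/m$ and $1-k/m$. The element $\iota_{E_k}(\zeta)$ lies in $G_y$ and multiplies $u$ by $\zeta^{nk/m}$. Hence each nontrivial homomorphism $\mu_n\to G_y$ occurs exactly once among the $\iota_{E_k}$.

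(4) Pullback identifies $N^1(W)$ with $N^1(\tT_\oF)^G$. With (2), this gives isomorphisms of $\Gamma$-modules
$$N^1(\tT_\oF)\cong N^1(W)\oplus V,\qquad N^1(\tS_\oF)\cong N^1(W)\oplus\bR^{\cB}.$$
Take $\Gamma$-invariants and subtract the dimensions.
\end{proof}

We construct examples with the following converse.

\begin{lemm}\label{lemm-converse}
Let $T$ be a Du Val del Pezzo surface over $F$, and let $G$ be a finite group of $F$-automorphisms of $T$. Suppose that the stabilizer of each point of $\tT(\oF)$ acts on the tangent plane with determinant $1$. Then $S=T/G$ is a Du Val del Pezzo surface, and $T\to S$ is quasi-\'etale.
\end{lemm}
\begin{proof}
Nontrivial elements of $G$ have isolated fixed points on $\tT$. So $\tT\to\tT/G$ and $T\to S$ are quasi-\'etale. It follows that $-K_S$ is ample and that $\tT/G\to S$ is crepant. The singularities of $\tT/G$ are Du Val, so those of $S$ are canonical.
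\end{proof}

\subsection{Fixed points}
We now count fixed points as Nikulin \cite{Nik79} and Mukai \cite{Muk88} did for symplectic automorphisms of K3 surfaces. The answer does not depend on the singularities of $S$ or $T$. This is why no enumeration of types is needed.

\begin{lemm}\label{lemm-fixed}
Let $g\in G$ have order $m>1$. Then $m\leq6$. The number $f_m$ of fixed points of $g$ on $\tT_\oF$ is given by
$$f_2=4,\qquad f_3=3,\qquad f_4=f_5=2,\qquad f_6=1,$$
and the trace of $g$ on $N^1(\tT_\oF)$ is $f_m-2$.
\end{lemm}
\begin{proof}
We may work over $\bC$. At a fixed point $y$, the eigenvalues of $g$ are $\zeta_y^{\pm1}$, where $\zeta_y$ is a primitive $m$-th root of unity. As $\tT$ is rational, the holomorphic Lefschetz formula reads
\begin{equation}\label{eq-lefschetz}
\sum_{g(y)=y}|1-\zeta_y|^{-2}=1.
\end{equation}
The sum of $|1-\zeta|^{-2}$ over all $m$-th roots of unity $\zeta\neq1$ is $(m^2-1)/12$. By M\"obius inversion, the sum over the primitive ones is $\frac{m^2}{12}\prod_{p\mid m}(1-p^{-2})$. Adding \eqref{eq-lefschetz} over the $\varphi(m)$ generators of $\langle g\rangle$ gives
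$$f_m=\frac{12}{m\prod_{p\mid m}(1+1/p)}.$$
We have $m\leq n\leq9$. For $m=7$ this number is not an integer. For $m=8$ or $9$ it equals $1$, and then \eqref{eq-lefschetz} forces $|1-\zeta_y|=1$, which holds only for primitive sixth roots of unity. So $m\leq6$. The assertion on traces is the topological Lefschetz formula.
\end{proof}

\section{Classification of accumulating covers}\label{sec-classification}

\subsection{Bounds for the excess}

\begin{prop}\label{prop-table}
The group $G$ is one of those in Table \ref{table}. It determines the singularities of $W$, and together with $d$ it determines $\dim V$. The bounds in the last two columns hold.
\end{prop}

\begin{table}[ht]
\caption{Invariants of a quasi-\'etale cover. In the last four rows $d=1$.}\label{table}
\begin{tabular}{ccccc}
\toprule
$G$&singularities of $W$&$\dim V$&$\#(\cB/\Gamma)\geq$&$e(\pi)\leq$\\
\midrule
$C_2$&$4A_1$&$4-d$&$1$&$3-d$\\
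$C_3$&$3A_2$&$6-2d$&$1$&$5-2d$\\
$C_4$&$2A_3+A_1$&$7-3d$&$3$&$4-3d$\\
$C_2^2$&$6A_1$&$6-3d$&$1$&$1-d$\\
$C_5$&$2A_4$&$4$&$2$&$2$\\
$C_6$&$A_5+A_2+A_1$&$3$&$5$&$-2$\\
$C_2\times C_4$&$2A_3+2A_1$&$1$&$3$&$-2$\\
$C_3^2$&$4A_2$&$0$&$1$&$-1$\\
\bottomrule
\end{tabular}
\end{table}

\begin{proof}
The group $G$ is abelian of order at most $9$, has at most two generators, and has no element of order greater than $6$. This leaves the eight groups listed, in agreement with \cite{MZ88,Gao24}.

Since stabilizers are cyclic, Lemma \ref{lemm-fixed} determines the orbits with nontrivial stabilizer. This is immediate when $n$ is prime. The other cases are as follows.
\begin{itemize}
\item For $C_4$, two points are fixed by $G$. The two remaining fixed points of the involution form one orbit.
\item For $C_6$, one point is fixed by $G$. Two further points have stabilizer $C_3$ and three have stabilizer $C_2$, giving one orbit of each kind.
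\item For $C_2^2$ and $C_3^2$, the subgroups of prime order have disjoint fixed loci. In each case there are twelve points, which form six and four orbits respectively.
\item For $C_2\times C_4$, each of the two cyclic subgroups of order $4$ fixes one orbit of two points. These four points are all the fixed points of their common involution. Each of the other two involutions fixes one orbit of four points.
\end{itemize}
This gives the second column. The third follows from Lemma \ref{lemm-fixed} and the character formula
$$\dim V=(10-nd)-\frac1n\Bigl(10-nd+\sum_{g\neq1}(f_{\operatorname{ord}g}-2)\Bigr).$$

By Proposition \ref{prop-model}, the curves in $\cB$ form one chain over each singular point of $W$. The group $\Gamma$ preserves the length of a chain and the distance from a curve to the nearer end of its chain. So each type $A_k$ that occurs contributes at least $\lceil k/2\rceil$ orbits. This gives the fourth column. The fifth follows from \eqref{eq-excess}, except when $G=C_2^2$ and $d=1$.

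In that case, each of the three nontrivial characters occurs in $N^1(\tT_\oF)$ with multiplicity $(6+2-2-2)/4=1$. The group $\Gamma$ permutes these three lines as it permutes the three involutions. Let $k$ be the number of its orbits on the involutions. Then $\dim V^\Gamma\leq k$. Sending a curve to the generator of its inertia group is an equivariant surjection from $\cB$ onto the set of involutions, so $\#(\cB/\Gamma)\geq k$. Hence $e(\pi)\leq0$.
\end{proof}

The dependence on the ground field comes from the case $G=C_3$.

\begin{lemm}\label{lemm-three}
Suppose that $G=C_3$ and $d=1$.
\begin{enumerate}
\item If $\Gamma$ acts nontrivially on $G$, then $\dim V^\Gamma\leq2$.
\item If $\Gamma$ acts trivially on $G$, then there is an equivariant surjection from $\cB$ onto the set of primitive cube roots of unity.
\end{enumerate}
In particular, $e(\pi)\leq2$ if $\sqrt{-3}\in F$.
\end{lemm}
\begin{proof}
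The space $V\otimes\bC$ is the sum of two eigenspaces for $G$, each of dimension $2$. In case (1), some element of $\Gamma$ exchanges them, so an invariant vector is determined by one of its two components. In case (2), fix a generator $g$ of $G$ and send $(Gy,\iota)$ to $\iota^{-1}(g)$.

Suppose that $\sqrt{-3}\in F$. Then \eqref{eq-excess} gives $e(\pi)\leq2-1$ in case (1), and $e(\pi)\leq4-2$ in case (2).
\end{proof}

\subsection{Degree $1$}

\begin{proof}[Proof of Proposition \ref{prop-pencil}]
The point $O$ is a smooth rational point of $S$, so $\pi$ is \'etale over it. The pullback of $|-K_S|$ is therefore a pencil with reduced base scheme $\pi^{-1}(O)$. We have
$$\rho(\cS)=\rho(\tS)+1,\qquad\rho(\cT)=\rho(\tT)+r.$$
The map $\cT_\eta\to\cS_\eta$ of generic fibres is an \'etale cover of curves of genus one. They are geometrically connected, as in the proof of Lemma \ref{lemm-abelian}. Their Jacobians are isogenous, so $\Pic(\cT_\eta)$ and $\Pic(\cS_\eta)$ have the same rank.

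Restriction to the generic fibre is surjective on Picard groups. Its kernel is generated by the components of fibres and has rank $1+\sum_v(m_v-1)$. Thus
$$\rho(\cT)-\rho(\cS)=\sum_v\bigl(m_v(\cT)-m_v(\cS)\bigr),$$
and the formula follows.
\end{proof}

\section{Examples}

In each example $G$ is generated by an automorphism $g$ defined over $F$, so $\Gamma$ acts trivially on $G$. We let $\pi:T\to S=T/G$ be the quotient map. By \eqref{eq-excess}, we want $\Gamma$ to act trivially on $V$ and with few orbits on $\cB$.

\subsection{Degrees $1$ and $2$, toric covers}

\begin{nota}\label{nota-toric}
Let $\alpha,\beta\in F^\times$. Consider the following split toric Du Val del Pezzo surfaces $T$, each with an automorphism $g$.
\begin{enumerate}
\item $T$ is the cubic $x_1x_2x_3=\alpha x_0^3$ in $\bP^3$, and $g$ permutes $x_1,x_2,x_3$ cyclically.
\item $T$ is the sextic $x_1x_2x_3=\alpha y_1y_2y_3$ in $(\bP^1)^3$, and $g$ permutes the three factors cyclically.
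\item $T$ is the quartic $x_1x_3=\alpha x_0^2$, $x_2x_4=\beta x_0^2$ in $\bP^4$, and $g$ exchanges $x_1$ with $x_3$ and $x_2$ with $x_4$.
\item $T$ is the quartic $x_1x_3=x_2x_4=\alpha x_0^2$ in $\bP^4$, and $g$ permutes $x_1,x_2,x_3,x_4$ cyclically.
\end{enumerate}
\end{nota}

\begin{prop}\label{prop-toric}
In each case $\pi$ is a quasi-\'etale cover of Du Val del Pezzo surfaces. The pair $(G,d)$ is $(C_3,1)$, $(C_3,2)$, $(C_2,2)$ and $(C_4,1)$ respectively.
\begin{itemize}
\item If $\sqrt{-3}\notin F$ and $\alpha$ is not a cube, then $e(\pi)=3$ in case {\rm(1)} and $e(\pi)=1$ in case {\rm(2)}.
\item If $[F(\sqrt\alpha,\sqrt\beta):F]=4$, then $e(\pi)=1$ in case {\rm(3)}.
\item If $[F(\sqrt\alpha,\sqrt{-1}):F]=4$, then $e(\pi)=1$ in case {\rm(4)}.
\end{itemize}
Over a number field, \eqref{eq-lower} holds in all four cases.
\end{prop}
\begin{proof}
Take torus coordinates $(s,t)=(x_1/x_0,x_2/x_0)$, or $(x_1/y_1,x_2/y_2)$ in case (2). Then $g$ sends $(s,t)$ to
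$$\Bigl(t,\frac{\alpha}{st}\Bigr)\ \text{in (1) and (2)},\qquad
\Bigl(\frac\alpha s,\frac\beta t\Bigr)\ \text{in (3)},\qquad
\Bigl(t,\frac\alpha s\Bigr)\ \text{in (4)}.$$
A nontrivial power of $g$ acts on the fan of $\tT$ by a nontrivial element of finite order of $\SL_2(\bZ)$. This element fixes no nonzero vector, so it preserves no nonzero cone of the fan. Hence $G$ acts freely on the toric boundary. On the torus, $G$ preserves the nowhere vanishing form $ds\wedge dt/(st)$. Lemma \ref{lemm-converse} therefore applies, and $d=K_T^2/n$.

Since $\tT$ is split, $\Gamma$ acts trivially on $V$. By Table \ref{table}, $\dim V$ equals $4,2,2,4$ in the four cases. We count the orbits on $\cB$ with Proposition \ref{prop-model}(3).

In cases (1) and (2), the fixed points are $(\theta,\theta)$ with $\theta^3=\alpha$. So $\cB$ is the set of pairs consisting of a cube root of $\alpha$ and a primitive cube root of unity. The splitting field of $\theta^3-\alpha$ has degree $6$, so these six pairs form one orbit.

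In case (3), $\cB$ is the set of the four points $(\pm\sqrt\alpha,\pm\sqrt\beta)$, which is one orbit.

In case (4), the group $G$ fixes the two points $\pm(\sqrt\alpha,\sqrt\alpha)$. Paired with the two injective maps $\iota$, they give one $\Gamma$-orbit of size $4$. Paired with the map $\iota$ of order $2$, they give one orbit of size $2$. The $G$-orbit $\{\pm(\sqrt\alpha,-\sqrt\alpha)\}$ gives the last curve. So there are three orbits.

The values of $e(\pi)$ follow from \eqref{eq-excess}, and the last assertion from Lemma \ref{lemm-count}.
\end{proof}

\subsection{Degree $1$, type $4A_1$}

\begin{nota}\label{nota-4A1}
Let $F$ be a number field and $t\in F$. Define the binary forms
$$P=xy,\qquad Q=x^2-y^2,\qquad \ell=t(x+2y),\qquad R=P+Q-\ell^2,\qquad \Delta=R^2-4PQ.$$
Let $T\subset\bP(1,1,1,2)$ be the surface
$$w^2=(u^2+R)^2-4PQ,$$
and let $g(x:y:u:w)=(x:y:-u:-w)$.
\end{nota}

\begin{prop}\label{prop-4A1}
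There are infinitely many $t\in F^\times$ for which $\Delta$ is irreducible over $F$. For each of them, $\pi$ is a quasi-\'etale cover of Du Val del Pezzo surfaces with $(G,d)=(C_2,1)$ and $e(\pi)=2$, and \eqref{eq-lower} holds.
\end{prop}
\begin{proof}
Set $y=1$ and regard $\Delta$ as a polynomial in $t$ over $F(x)$. Its roots are
$$\frac{\pm\sqrt{x}\pm\sqrt{x^2-1}}{x+2},$$
so it is irreducible over $F(x)$. Its leading coefficient $(x+2)^4$ is coprime to its constant term $(x^2-x-1)^2$. Hence $\Delta$ is irreducible in $F[x,t]$. It has degree $4$ in $x$, and Hilbert's irreducibility theorem gives the first assertion.

Fix such a value of $t$. At a singular point of the plane quartic $(u^2+R)^2=4PQ$ we would have $u(u^2+R)=0$. The case $u=0$ gives a repeated root of $\Delta$, and the case $u^2+R=0$ gives a repeated root of $PQ$. Neither exists, so $T$ is a smooth del Pezzo surface of degree $2$.

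The fixed points of $g$ are the four points $u=w=\Delta=0$. An involution acts by $-1$ on the tangent plane at an isolated fixed point, so Lemma \ref{lemm-converse} applies. Since $\Delta$ is irreducible, $\cB$ is a single orbit.

Let $l_1,\dots,l_4$ be the linear factors of $PQ$. The surface $T$ contains the $F$-rational lines
$$E_i^\pm:\quad l_i=0,\quad w=\pm(u^2+R).$$
The involution $g$ exchanges $E_i^+$ and $E_i^-$, and $E_i^++E_i^-\sim-K_T$. For $i\neq j$, the lines $E_i^+$ and $E_j^-$ could meet only over the point $(0:0:1)$, where $w$ equals $1$ on the first and $-1$ on the second. So they are disjoint. Intersecting with $-K_T$ gives
$$E_i^+\cdot E_j^+=E_i^-\cdot E_j^-=1,\qquad E_i^+\cdot E_i^-=2.$$
The classes $v_i=E_i^+-E_i^-$ lie in $V^\Gamma$, and they satisfy $v_i^2=-6$ and $v_i\cdot v_j=2$. Their Gram matrix has rank $3=\dim V$. Hence $e(\pi)=3-1=2$.

It remains to check the hypotheses of Lemma \ref{lemm-count}. The point $(0:0:1:1)$ lies on $T$, and so does the $F$-rational line
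$$E:\quad u=\ell,\quad w=P-Q.$$
We know that $N^1(T)\supset\bR K_T\oplus V$. If equality held, the invariant class $E+gE$ would equal $-K_T$, so $E+gE$ would be the preimage of a line in $\bP^2$. But $E$ and $gE$ lie over the distinct lines $u=\ell$ and $u=-\ell$. Thus $\rho(T)\geq5$.
\end{proof}

\subsection{Degree $1$, type $2A_4$}

\begin{prop}\label{prop-2A4}
Let $T=\overline M_{0,5}$ be the split quintic del Pezzo surface over $\bQ$, and let $g$ permute the five markings cyclically. Then $\pi$ is a quasi-\'etale cover of Du Val del Pezzo surfaces with $(G,d)=(C_5,1)$ and $e(\pi)=2$, and \eqref{eq-lower} holds.
\end{prop}
\begin{proof}
The boundary lines $D_{12},D_{34},D_{51},D_{23},D_{45}$ form an anticanonical pentagon $D$. The group $G$ permutes them transitively and they have no common point, so $G$ acts freely on $D$. Let $\omega$ be a rational $2$-form over $\bQ$ with divisor $-D$. Then $g$ multiplies $\omega$ by a fifth root of unity in $\bQ$, so $g^*\omega=\omega$. As $\omega$ has no zeros or poles outside $D$, Lemma \ref{lemm-converse} applies.

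The surface $T$ is split, so $\dim V^\Gamma=4$. The group $\Gamma$ is transitive on the four nontrivial elements of $\Hom(\mu_5,G)$. By Proposition \ref{prop-model}(3), each orbit in $\cB$ has at least four of its eight elements. With Table \ref{table}, this shows that there are exactly two orbits. Hence $e(\pi)=2$, and Lemma \ref{lemm-count} gives \eqref{eq-lower}.
\end{proof}

\section{Supplements}

\subsection{Proofs of Theorems \ref{theo-bound}, \ref{theo-examples} and \ref{theo-classification}}

\begin{proof}[Proof of Theorem \ref{theo-classification}]
Formula \eqref{eq-excess} is Proposition \ref{prop-model}(4). The eight pairs are those for which the last column of Table \ref{table} is nonnegative. The six positive bounds are attained over $\bQ$, together with \eqref{eq-lower}, by Proposition \ref{prop-toric} with $\alpha=2$ and $\beta=3$, and by Propositions \ref{prop-4A1} and \ref{prop-2A4}.
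\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-bound}]
If $(Y,f^*L)$ is not adjoint rigid, then $e(f)\leq0$ by \eqref{eq-nonrigid}. Otherwise, Proposition \ref{prop-reduction} gives a quasi-\'etale cover $\pi$ with $e(f)=e(\pi)$. By Table \ref{table} we have $e(\pi)\leq3$, and equality requires $(G,d)=(C_3,1)$. Lemma \ref{lemm-three} excludes equality when $\sqrt{-3}\in F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-examples}]
If $\sqrt{-3}\notin F$, take $\pi$ from Notation \ref{nota-toric}(1), with $\alpha$ not a cube. Otherwise, take $\pi$ from Proposition \ref{prop-4A1}. In both cases $d=1$, $e(\pi)=e_F$, and \eqref{eq-lower} holds.

Put $X=\tS$, and let $f:Y\to X$ resolve the rational map $\tT\dashrightarrow\tS$. Then $f^*(-K_X)$ is the pullback of $-K_\tT$. So $f$ is an $a$-cover of excess $e_F$.

Over $\bQ$, take $\alpha=2$. Put
$$y=x_0,\qquad x=x_1+x_2+x_3,\qquad z=x_1x_2+x_2x_3+x_3x_1,\qquad w=\prod_{1\leq i<j\leq 3}(x_i-x_j).$$
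The cyclic invariants of $\bQ[x_0,\dots,x_3]$ are generated by these four elements and $x_1x_2x_3$. The only relation expresses $w^2$ as the discriminant of $\prod_{i=1}^3(t-x_i)$. On $T$ we have $x_1x_2x_3=2y^3$, which gives \eqref{eq-extremal}. Finally $\rho(\tT)=7$, so $\rho(X)=7-3=4$.
\end{proof}

\subsection{Two earlier examples}\label{sec-earlier}
Items (3) and (4) of \cite[Theorem 1.2]{Gao24}, in the arXiv version, are presented as surfaces with a cover of positive excess. The mechanism proposed there is correct, but both surfaces must be replaced by other forms over $\bQ$.

In item (3), the surface has type $3A_2$ and $\rho(\tS)=5$. Its cover is a sextic del Pezzo surface, whose Picard rank is at most $4$, so the excess is negative. Notation \ref{nota-toric}(2) with $\alpha=2$ gives a surface of the same type with excess $1$.

In item (4), the surface is $w^2+z^3+x^4y^2=0$, of type $E_6+A_2$, and $(G,d)=(C_3,1)$. As shown in \cite{Gao24}, $\Gamma$ acts on its negative curves through $\Gal(\bQ(\sqrt{-1})/\bQ)$. So the six curves of $\cB$ form at least three orbits. They admit no equivariant surjection onto the primitive cube roots of unity, so Lemma \ref{lemm-three} gives $\dim V^\Gamma\leq2$. Hence $e(\pi)\leq-1$ for every twist of the cover.

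One can use $w^2+z^3+3x^4y^2=0$ instead. The substitution
$$w+\sqrt{-3}\,x^2y=(s+\sqrt{-3}\,t)^3,\qquad z=-(s^2+3t^2)$$
defines a triple cover by the split $D_4$ cubic surface $x^2y=3t(s^2-t^2)$. This is the situation intended in \cite{Gao24}, with $\rho(\tT)=7$ and $\rho(\tS)=6$.

\end{document}
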